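\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\overset{D}{=}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The oriented swap process from any permutation]{The oriented swap process from any permutation, rank-one degrees and last passage percolation}
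\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the joint law of the last swap times of the oriented swap process started from an arbitrary permutation. The trajectories of a discrete-time version of the process index a basis of the polynomial ring with one variable per inversion, and the last swap times are the degrees of the basis elements along matrices of rank one. It follows that, for every initial permutation, the absorbing time is distributed as a last passage time over a convex set of fractional paths, and the last swap times have a log-concave joint distribution function. We also express the law of the absorbing time as an explicit matrix integral, and the principal specialization of every Schubert polynomial as the codimension of a power ideal. For the reverse permutation, the argument shows that the identity conjectured by Bisi, Cunden, Gibbons and Romik, and proved by Zhang, follows from the Edelman--Greene correspondence by a dimension count.
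\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{Oriented Swap Process} (OSP) of Angel, Holroyd and Romik~\cite{AHR} sorts a permutation by random comparisons of neighbors. If one only records which labels exceed a given threshold, one sees a totally asymmetric simple exclusion process, and hence a \emph{Last Passage Percolation} (LPP) model. However, each threshold comes with its own environment, so this correspondence says little about several thresholds at once.

Bisi, Cunden, Gibbons and Romik~\cite{BCGR} conjectured that, when the list is initially in reverse order, a single environment accounts for all the last swap times. They wrote this as a weighted identity between sorting networks and staircase Young tableaux. They observed that the Edelman--Greene correspondence~\cite{EG} gives the unweighted identity but does not preserve the weights, and suggested that some new combinatorics must be responsible. The identity for the absorbing time was proved by Bufetov, Gorin and Romik~\cite{BGR}, and the full conjecture by Zhang~\cite{Zha}. Both proofs start from the shift invariance of the colored six-vertex model~\cite{BGW,Gal}; see~\cite{Dau} for related symmetries of LPP.

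In this article we describe a structure that explains the identity and exists for \emph{every} initial permutation. A polynomial in the inversions can be made to drive the process: two neighbors in the wrong order wait while their variable divides the polynomial, and swap when it does not. The last swap times then become degrees. Since polynomials can be multiplied, the law of the process acquires convexity properties that are not visible in its definition.

\subsection{Models}
\label{subsec:models}

Throughout, $w\in S_n$ is not the identity, and inequalities between vectors are coordinatewise.

\subsubsection*{The oriented swap process}
Initially, particle $w(i)$ is in position $i$. \emph{Bond} $p$ joins positions $p$ and $p+1$. It carries the \emph{descent} $(a,b)$ if these positions hold particles $a>b$, in this order. The bonds have independent Poisson clocks of rate $1$, and a descent is swapped when the clock of its bond rings. Let $U_w(k)$ be the time of the last swap at bond $k$, or $0$ if there is none. We write
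\[
\bm U_w:=(U_w(1),\dots,U_w(n-1)),\qquad U_w^{\max}:=\max_k U_w(k)
\]
for the \emph{last swap times} and the \emph{absorbing time}. After the relabelling $a\mapsto n+1-a$, the process of~\cite{AHR,BCGR} is the case of the reverse permutation $\rev=(n,\dots,1)$.

\subsubsection*{The sweep process}
This is a discrete-time version of the OSP. In each of the sweeps $1,2,\dots$, the bonds $n-1,n-2,\dots,1$ are visited in this order. A visit to a descent is either a \emph{swap} or a \emph{miss}, which leaves the permutation unchanged. Nothing happens at other visits. A \emph{trajectory} from $w$ is a finite sequence of such choices that ends at the identity. For a trajectory $\gamma$, let $|\gamma|$ be its number of misses, and let $u_\gamma(k)$ be the sweep in which the last swap at bond $k$ occurs, or $0$ if there is none.

\subsubsection*{Last passage percolation on the inversion diagram}
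Define
\begin{align*}
D=D(w)&:=\{(a,b)\colon a>b \text{ and $a$ is to the left of $b$ in } w\},\\
D_k=D_k(w)&:=\{(a,b)\in D\colon a>k\ge b\},
\end{align*}
and put $\ell:=|D|$. We regard $(a,b)$ as a cell in row $a$ and column $b$. A swap of $(a,b)$ deletes this cell from $D$. Bond $k$ is used at least once if and only if $D_k\neq\varnothing$. A \emph{rectangle} is a non-empty set of cells of the form $A\times B$; the sets $A$ and $B$ need not be intervals.

A \emph{drawing} of $D$ is a choice of an order on the rows and an order on the columns. It gives each cell coordinates $(i,j)\in\{1,\dots,n\}^2$, and a \emph{chain} is a set of cells that is totally ordered coordinatewise. For $X\in\R_{\ge0}^D$, let
\begin{equation}
\label{eq:V}
V_X(k):=\max\Big\{\sum_{e\in C}X_e\colon C\text{ is a chain inside a rectangle }R\subseteq D_k\Big\},
\end{equation}
and let $\bm V_X$ be the vector of these values. Here and below, an empty maximum is $0$. In the \emph{standard drawing} $(i,j)=(n+1-a,b)$, the diagram $D(\rev)$ is the staircase $\delta_n=(n-1,\dots,1)$, and $V_X(k)$ is the usual LPP time from $(1,1)$ to $(n-k,k)$.

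\subsubsection*{Rank-one degrees}
Let $x$ be the $n\times n$ matrix with independent variables $x_{ab}$ in the cells of $D$ and zeros elsewhere, and let $\C[D]$ be the ring of polynomials in these variables. Let $R=A\times B\subseteq D$ be a rectangle, and let $\xi,\eta$ be vectors of indeterminates supported on $A$ and $B$. For non-zero $f\in\C[D]$, define
\[
\deg_R f:=\text{the degree in $s$ of } f(x+s\,\xi\eta^T).
\]
This is the largest degree of $f$ along a rank-one matrix supported on $R$. Put
\begin{equation}
\label{eq:dk}
d_k(f):=\max_{A\times B\subseteq D_k}\big(\deg_{A\times B}f+|B|\big).
\end{equation}
For $J\in\Z_{\ge0}^{n-1}$ and $m\in\R_{\ge0}^{n-1}$, define the finite-dimensional graded vector spaces
\begin{align*}
F_w(J)&:=\{0\}\cup\{f\colon d_k(f)\le J_k\text{ for all }k\},\\
P_w(m)&:=\{0\}\cup\{f\colon \deg_Rf\le m_k\text{ for all $k$ and all rectangles }R\subseteq D_k\}.
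\end{align*}
For a graded space $F$ we write $\Hilb(F;z):=\sum_d z^d\dim F_d$. A polynomial is \emph{multihomogeneous} if it is homogeneous in the variables of each row and of each column.

\subsection{Main results}
\label{subsec:results}

Our main result is an exact statement about the sweep process.

\begin{thm}
\label{thm:basis}
For every $w$, the ring $\C[D(w)]$ has a basis $(f_\gamma)$, indexed by the trajectories from $w$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $d_k(f_\gamma)=u_\gamma(k)$ for all $k$.
\item $f_\gamma$ is multihomogeneous. Its degree in row $a$ is the number of misses of $\gamma$ at descents $(a,\cdot)$, and its degree in column $b$ is the number of misses at descents $(\cdot,b)$.
\item For every $J$, the polynomials $f_\gamma$ with $u_\gamma\le J$ form a basis of $F_w(J)$.
\end{enumerate}
\end{thm}

In continuous time this gives the law of the last swap times.

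\begin{thm}
\label{thm:law}
For every $w$ and every $t\in\R_{>0}^{n-1}$,
\[
\P(\bm U_w\le t)=\lim_{\eps\downarrow0}\eps^{\ell}\,\Hilb\big(P_w(t/\eps);\e^{-\eps}\big).
\]
In particular, the law of $\bm U_w$ depends only on $(D_1,\dots,D_{n-1})$ up to a common relabelling of rows and of columns and up to transposition. The law of $U_w^{\max}$ depends only on the bipartite graph with edge set $D$.
\end{thm}

The next theorem is the form that the identity of~\cite{BCGR} takes for a general initial permutation.

\begin{thm}
\label{thm:lpp}
Fix $w$ and a drawing of $D$, and let $X=(X_e)_{e\in D}$ be i.i.d.\ exponential variables of rate $1$. There are compact convex sets $K(t)\subseteq\R^D_{\ge0}$, for $t\in\R_{>0}^{n-1}$, such that $K(ct)=cK(t)$ for $c>0$, $K(t)+K(t')\subseteq K(t+t')$, and
\begin{equation}
\label{eq:body}
\P(\bm U_w\le t)=\P(X\in K(t)).
\end{equation}
Moreover, the following hold.
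\begin{enumerate}[label=(\roman*)]
\item The function $t\mapsto\P(\bm U_w\le t)$ is log-concave.
\item There is a compact convex set $Y\subseteq[0,1]^D$, containing the indicator of every chain that lies inside a rectangle of $D$, such that
\[
U_w^{\max}\eqd\max_{y\in Y}\sum_{e\in D}y_eX_e .
\]
\item $\P(\bm U_w\le t)\le\P(\bm V_X\le t)$ for all $t$.
\item If the drawing is a skew Young diagram, then $U_w^{\max}\eqd\max_kV_X(k)$. If $w=\rev$ and the drawing is standard, then $\bm U_w\eqd\bm V_X$.
\end{enumerate}
\end{thm}

The last assertion is the conjecture of~\cite{BCGR}, that is, Zhang's theorem~\cite{Zha}; only its proof is new here. For $321$-avoiding permutations, the first assertion of~(iv) is the classical link between exclusion processes and LPP. The inequality in~(iii) can be strict (Remark~\ref{rem:strict}). We do not have an explicit list of the extreme points of $Y$ for general $w$. Our proof of the weighted identity uses linear algebra, and does not supply a combinatorial weight-preserving bijection.

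Theorem~\ref{thm:basis} also has a consequence for Schubert polynomials $\mathfrak S_w$.

\begin{coro}
\label{cor:schubert}
Let $I_w\subseteq\C[D(w)]$ be the ideal generated by the powers
\[
\Big(\sum_{a\in A,\,b\in B}\xi_a\eta_b\,x_{ab}\Big)^{\max B-|B|+1},
\]
where $A\times B\subseteq D(w)$ is a rectangle, $\xi\in\C^A$ and $\eta\in\C^B$. Then
\[
\dim\C[D(w)]/I_w=\mathfrak S_w(1,\dots,1).
\]
\end{coro}

Theorem~\ref{thm:basis} and Corollary~\ref{cor:schubert} are proved in Section~\ref{sec:degrees}, and the continuous-time results in Section~\ref{sec:limit}. Several ingredients are adapted from other settings. Spaces of polynomials with bounded directional degrees, and their analysis by division and restriction, come from the theory of power ideals~\cite{AP}. The alternative between a swap and a miss is the vertex decomposition of subword complexes of Knutson and Miller~\cite{KM}. The use of a tableau bijection to force equality in a bound on leading terms goes back to Sturmfels~\cite{Stu}; see~\cite{BC,Sul} for chains and symbolic powers of determinantal ideals. The sets $K(t)$ are Newton--Okounkov bodies~\cite{Oko,KK}.

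\subsection{Absorbing times and matrix integrals}
\label{subsec:matrix}

The absorbing time $U^{\max}_{\rev}$ is distributed as the largest eigenvalue of the Laguerre Orthogonal Ensemble~\cite{BCGR,BGR}. For a general permutation, its distribution function is still a matrix integral with a positive integrand. For a complex matrix $x$ supported on $D$, put
\[
\Phi(x):=\log\det(I+xx^*),\qquad h(x):=\tr\big(xx^*(I+xx^*)^{-1}\big).
\]

\begin{thm}
\label{thm:matrix}
For every $w$ and every $\tau>0$,
\[
\P(U_w^{\max}\le\tau)=\Big(\frac\tau\pi\Big)^{\ell}\int_{\C^D}\e^{-\tau h(x)}\,
\det\Big(\frac{\partial^2\Phi}{\partial x_e\,\partial\bar x_{e'}}\Big)_{e,e'\in D}\,\mathrm dx ,
\]
where $\mathrm dx$ is Lebesgue measure.
\end{thm}

The variety behind this formula is the closure of $\C^D$ in a Grassmannian. It is one of the diagram varieties whose cohomology classes were studied by Liu~\cite{Liu} and Pawlowski~\cite{Paw}.

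\section{Equidistribution of last swap times and rank-one degrees}
\label{sec:degrees}

We attach a trajectory to each polynomial, and show that its last swap times are at most the degrees $d_k$. For the reverse permutation, a count shows that no trajectory is lost in this bound. Every other permutation can be reached from the reverse one, and inherits this property.

\subsection{The trajectory of a polynomial}
\label{subsec:run}

\begin{lem}
\label{lem:deg}
Let $R\subseteq R'\subseteq D$ be rectangles, and let $f,g\neq0$.
\begin{enumerate}[label=(\roman*)]
\item $\deg_Rf\le\deg_{R'}f$ and $\deg_R(fg)=\deg_Rf+\deg_Rg$.
\item $\deg_Rx_e$ is $1$ if $e\in R$, and $0$ otherwise.
\item Neither taking a partial derivative nor setting $x_e=0$ for some $e\notin R$ increases $\deg_R$.
\item Every non-zero minor of $x$ has $\deg_R\le1$.
\item The spaces $F_w(J)$ and $P_w(m)$ are finite-dimensional and spanned by multihomogeneous polynomials.
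\end{enumerate}
\end{lem}

\begin{proof}
Parts (i)--(iii) are immediate, since $\C[x,\xi,\eta]$ is an integral domain. Part~(iv) holds because a determinant is affine along any matrix of rank one. For~(v), each single cell is a rectangle in some $D_k$, so the degree in each variable is bounded. Both spaces are invariant under rescaling the rows and columns of $x$, so they are multigraded.
\end{proof}

Given $0\neq f\in\C[D(w)]$, we run the sweep process together with a current polynomial $g$, starting from $g=f$. On visiting a descent $e=(a,b)$, we apply the following rule:
\begin{itemize}
\item if $x_e$ divides $g$, then miss and replace $g$ by $g/x_e$;
\item otherwise, swap and replace $g$ by $g|_{x_e=0}$.
\end{itemize}
When the current permutation is $v$, the current polynomial is a non-zero element of $\C[D(v)]$. Each miss lowers its total degree and each swap removes an inversion. The run therefore ends at the identity, with a non-zero constant. We denote the resulting trajectory by $\gamma(f)$. If $f$ is multihomogeneous, then its row and column degrees count the misses of $\gamma(f)$, as in Theorem~\ref{thm:basis}(ii).

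\begin{ex}
Let $w=3412$, so that $D=\{3,4\}\times\{1,2\}$, and let $f=x_{31}x_{42}-x_{32}x_{41}$. In sweep~1 the pair $(4,1)$ swaps, leaving $x_{31}x_{42}$, and $(3,1)$ is missed. In sweep~2 the pair $(4,2)$ is missed and $(3,1)$ swaps. In sweep~3 the pairs $(4,2)$ and $(3,2)$ swap. Thus $u_{\gamma(f)}=(2,3,3)=(d_1(f),d_2(f),d_3(f))$. The monomial $x_{31}x_{42}$ has the same trajectory, but it has $d_2=4$.
\end{ex}

\begin{lem}
\label{lem:triangular}
Polynomials with distinct trajectories are linearly independent. For every finite-dimensional subspace $F\subseteq\C[D]$, the set $\gamma(F):=\{\gamma(f)\colon 0\ne f\in F\}$ has exactly $\dim F$ elements.
\end{lem}

\begin{proof}
Order the trajectories totally: $\gamma<\gamma'$ if, at the first visit where they differ, $\gamma$ swaps and $\gamma'$ misses. Let $E_\gamma$ be the set of polynomials on which the sequence of divisions and restrictions prescribed by $\gamma$ can be carried out, where we now allow the result to become zero. This is a vector space, and the final constant is a linear functional $\lambda_\gamma$ on it.

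If $\gamma(f)<\gamma$, one of the divisions fails. If $\gamma(f)=\gamma$, then $\lambda_\gamma(f)\neq0$. If $\gamma(f)>\gamma$, one of the restrictions gives zero. Hence
\[
E_\gamma=\{0\}\cup\{f\colon\gamma(f)\ge\gamma\},\qquad
\ker\lambda_\gamma=\{0\}\cup\{f\colon\gamma(f)>\gamma\}.
\]
Independence follows by applying $\lambda_\gamma$ to a linear relation, with $\gamma$ the smallest trajectory that occurs in it. In particular $\gamma(F)$ is finite. Choose one element of $F$ for each trajectory in $\gamma(F)$. Subtracting a suitable multiple of a chosen element from a non-zero $f\in F$ either gives zero or increases the trajectory. So the chosen elements span $F$.
\end{proof}

\subsection{Degrees bound the last swap times}

\begin{prop}
\label{prop:bound}
Let $0\ne f\in F_w(J)$. Then $u_{\gamma(f)}\le J$. If $v$ and $g$ are the current permutation and polynomial after $M$ complete sweeps, then $d_k(g)\le J_k-M$ for every $k$ with $D_k(v)\ne\varnothing$.
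\end{prop}

\begin{proof}
Fix $k$. For the current permutation $v$ and a bond $p$, put
\[
A_p:=\{v(i)\colon i\le p,\ v(i)>k\},\quad B_p:=\{v(i)\colon i>p,\ v(i)\le k\},\quad R_p:=A_p\times B_p .
\]
Each $R_p$ lies in $D_k(v)$. Every rectangle $A\times B\subseteq D_k(v)$ lies in some $R_p$: take for $p$ the rightmost position of a particle of $A$. Let $N_p$ be the number of visits made so far to bond $p$. We claim that, at all times,
\begin{equation}
\label{eq:invariant}
\deg_{R_p}g+|B_p|+N_p\le J_k\qquad\text{whenever }R_p\ne\varnothing .
\end{equation}
This holds initially, by~\eqref{eq:dk}.

Consider a visit to bond $p$. For $q\ne p$, the sets $A_q,B_q$ and the number $N_q$ do not change. The two particles at bond $p$ are on the same side of bond $q$, so their pair is not in $R_q$. By Lemma~\ref{lem:deg}, the inequality at $q$ persists.

We check the inequality at $p$, with all symbols referring to the state after the visit. By the order of a sweep, $N_{p-1}=N_p-1$ and $N_{p+1}=N_p$ whenever these bonds exist. Suppose that $R_p\neq\varnothing$. There are three cases.
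\begin{itemize}
\item If $v(p)\le k$, then $p\ge2$, $A_{p-1}=A_p$ and $B_{p-1}=B_p\cup\{v(p)\}$. The inequality at $p-1$ implies the one at $p$.
\item If $v(p+1)>k$, then $p\le n-2$, $A_{p+1}\supseteq A_p$ and $B_{p+1}=B_p$. The inequality at $p+1$ implies the one at $p$.
\item Otherwise $v(p)>k\ge v(p+1)$. There is still a descent at $p$, so the visit was a miss. The rectangle $R_p$ is unchanged, and $g$ was divided by one of its variables. Thus $\deg_{R_p}g$ fell by one as $N_p$ rose by one.
\end{itemize}
This proves~\eqref{eq:invariant}.

Suppose that a swap occurs at bond $k$ in sweep $j$. Just before it, there is a descent at $k$, so $\{v(1),\dots,v(k)\}\neq\{1,\dots,k\}$ and $R_k\ne\varnothing$. Since $N_k=j-1$ and $|B_k|\ge1$, we get $j\le J_k$. After $M$ complete sweeps all $N_p$ equal $M$, which gives the second assertion.
\end{proof}

\subsection{The staircase and the Edelman--Greene correspondence}
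\label{subsec:EG}

Given a drawing, assign the \emph{weight} $i(n+1-j)$ to the variable drawn at $(i,j)$. Order the monomials $x^X$, for $X\in\Z_{\ge0}^D$, by total weight, and break ties lexicographically. This order is compatible with multiplication. For $i<i'$ and $j<j'$,
\begin{equation}
\label{eq:rearrange}
\text{the pair }(i,j'),(i',j)\text{ weighs strictly more than the pair }(i,j),(i',j').
\end{equation}

\begin{lem}
\label{lem:minors}
Let $X\in\Z_{\ge0}^D$, and let $L(X)$ be the largest sum of $X$ along a chain. There is a product $\Delta_X$ of at most $L(X)$ minors of $x$ whose leading monomial is $x^X$. If $w=\rev$ and the drawing is standard, then in addition $\deg_R\Delta_X\le V_X(k)$ for all rectangles $R\subseteq D_k$.
\end{lem}

\begin{proof}
Put $\Delta_0:=1$. For $X\ne0$, let $S$ be the set of minimal cells in the support of $X$, and let $X':=X-\one_S$. The cells of $S$ are pairwise incomparable, so they lie in distinct rows and columns. Let $[S]$ be the minor on these rows and columns. By~\eqref{eq:rearrange}, its leading monomial is $\prod_{e\in S}x_e$. Define $\Delta_X:=[S]\,\Delta_{X'}$ recursively.

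A chain in the support of $X'$ either contains a cell of $S$ or can be extended downwards by one. Hence $L(X')\le L(X)-1$, which proves the first assertion.

In the staircase, $D_k$ is a rectangle and is closed downwards. If $S$ meets $D_k$, the same argument gives $V_{X'}(k)\le V_X(k)-1$, while $\deg_R[S]\le1$. If $S$ does not meet $D_k$, then $S=S_1\cup S_2$, where the cells $(a,b)\in S_1$ have $a\le k$ and those in $S_2$ have $b>k$. The matrix $x$ vanishes where the rows of $S_1$ meet the columns of $S_2$, so $[S]=\pm[S_1][S_2]$. Neither factor involves a variable of $D_k$, and $\deg_R[S]=0$. The second assertion follows by induction.
\end{proof}

Let $N=\binom n2$. A \emph{sorting network} is a sequence $(s_1,\dots,s_N)$ of bonds whose successive swaps take $\rev$ to the identity. We use the following known result.

\begin{thm}[{\cite{EG}, \cite[\S3.3]{BCGR}}]
\label{thm:EG}
There is a bijection between sorting networks $s$ and standard Young tableaux $T$ of shape $\delta_n$ such that:
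\begin{enumerate}[label=(\roman*)]
\item $s_r>s_{r+1}$ if and only if the entry $r+1$ of $T$ has a larger row index than the entry $r$;
\item the largest $r$ with $s_r=k$ is the entry $T_{n-k,k}$.
\end{enumerate}
\end{thm}

The bijection and~(i) are due to Edelman and Greene, and~(ii) is proved in~\cite{BCGR}. The next lemma is a variant of a count of Fomin and Kirillov~\cite{FK}.

\begin{lem}
\label{lem:count}
The number of trajectories $\gamma$ from $\rev$ with $u_\gamma\le J$ equals the number of arrays $X\in\Z_{\ge0}^{\delta_n}$ with $V_X(k)+k\le J_k$ for all $k$.
\end{lem}

\begin{proof}
A trajectory is determined by its sorting network $s$ and the sweeps $1\le c_1\le\dots\le c_N$ in which its swaps occur. The only constraint is that $c_r<c_{r+1}$ whenever $s_r<s_{r+1}$.

Replace each entry $r$ of the tableau of $s$ by $c_r$. By Theorem~\ref{thm:EG}(i), this is a bijection onto the fillings of $\delta_n$ by positive integers that increase strictly along rows and weakly along columns. Its inverse is standardization, in which equal entries are numbered from top to bottom.

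Subtracting $j$ from every entry in column $j$ gives an arbitrary filling $\rho$ by non-negative integers that increases weakly along rows and columns. By Theorem~\ref{thm:EG}(ii), $u_\gamma(k)=\rho_{n-k,k}+k$. Finally, the recursion
\[
\rho_{i,j}=X_{i,j}+\max(\rho_{i-1,j},\rho_{i,j-1}),
\]
with zero boundary values, is a bijection between such fillings and arrays $X$. Under it, $\rho_{n-k,k}=V_X(k)$.
\end{proof}

\begin{prop}
\label{prop:staircase}
The set $\gamma(F_{\rev}(J))$ consists of all trajectories with $u_\gamma\le J$. The polynomials $\Delta_X$ with $V_X(k)+k\le J_k$ for all $k$ form a basis of $F_{\rev}(J)$.
\end{prop}

\begin{proof}
A rectangle in $D_k$ has at most $k$ columns, so these $\Delta_X$ lie in $F_{\rev}(J)$. Their leading monomials are distinct. Together with Lemma~\ref{lem:triangular} and Proposition~\ref{prop:bound}, this gives
\[
\#\{X\colon V_X(k)+k\le J_k\ \forall k\}\le\dim F_{\rev}(J)=\#\gamma(F_{\rev}(J))\le\#\{\gamma\colon u_\gamma\le J\}.
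\]
The two ends are equal by Lemma~\ref{lem:count}, so equality holds throughout.
\end{proof}

\begin{rem}
The bijection of Lemma~\ref{lem:count} does not send $|\gamma|$ to $\sum_eX_e$. For $n=3$, the trajectory $\gamma(x_{31})$ has one miss and is sent to an array with sum $2$. This is a discrete form of the obstacle noted in~\cite{BCGR}. We only use the bijection to count. The weights then agree in distribution because both are degrees in a homogeneous basis of the same graded space.
\end{rem}

\subsection{Arbitrary initial permutations}
\label{subsec:general}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Start the sweep process from $\rev$, and swap a descent if and only if it is not in $D(w)$. The current permutation $v$ always satisfies $D(v)\supseteq D(w)$. If every descent of $v$ is in $D(w)$, then any two neighbors in $v$ appear in the same order in $w$, and so $v=w$. Hence the process reaches $w$ after some number $M$ of sweeps. Call these $M$ sweeps the \emph{prefix}.

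Let $\gamma$ be a trajectory from $w$, and let $\hat\gamma$ be the prefix followed by $\gamma$. Then $u_{\hat\gamma}\le u_\gamma+M\one$, where $\one=(1,\dots,1)$. By Proposition~\ref{prop:staircase}, there is $\hat f\in F_{\rev}(u_\gamma+M\one)$ with $\gamma(\hat f)=\hat\gamma$. Let $g_\gamma\in\C[D(w)]$ be the current polynomial in the run of $\hat f$ after $M$ sweeps. Then $\gamma(g_\gamma)=\gamma$, and $g_\gamma\in F_w(u_\gamma)$ by the second part of Proposition~\ref{prop:bound}. Together with the first part, this proves
\begin{equation}
\label{eq:onto}
\gamma(F_w(J))=\{\gamma\colon u_\gamma\le J\}\qquad\text{for all }J .
\end{equation}

Different multigraded pieces of $F_w(J)$ have disjoint sets of trajectories. Applying Lemma~\ref{lem:triangular} to each piece, we see that multihomogeneous elements already produce all $\dim F_w(J)$ trajectories. We may therefore choose a multihomogeneous $f_\gamma\in F_w(u_\gamma)$ with $\gamma(f_\gamma)=\gamma$. It satisfies~(ii).

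We have $d_k(f_\gamma)\le u_\gamma(k)$ by construction. The opposite inequality is Proposition~\ref{prop:bound} with $J_k=d_k(f_\gamma)$. This proves~(i). Part~(iii) follows from~\eqref{eq:onto} and Lemma~\ref{lem:triangular}. The spaces $F_w(J)$ exhaust $\C[D(w)]$, so the $f_\gamma$ form a basis of this ring.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schubert}]
Take $J=(1,2,\dots,n-1)$. A trajectory has $u_\gamma\le J$ if and only if, for every $j$, sweep $j$ swaps only at bonds $\ge j$. Such trajectories are the subwords of
\[
(n-1,\dots,1)\,(n-1,\dots,2)\cdots(n-1)
\]
that are reduced words of $w^{-1}$, that is, the reduced pipe dreams of $w^{-1}$. Their number is $\mathfrak S_{w^{-1}}(1,\dots,1)$ by~\cite{BJS,BB}. Transposing pipe dreams shows that this equals $\mathfrak S_w(1,\dots,1)$. By Theorem~\ref{thm:basis}, it is also $\dim F_w(J)$.

The smallest $k$ for which a rectangle $A\times B\subseteq D$ lies in $D_k$ is $\max B$. So $F_w(J)$ is defined by the conditions $\deg_{A\times B}f\le\max B-|B|$. These say that $f$ is annihilated by $I_w$ when each $x_e$ acts as $\partial/\partial x_e$. In each degree this action is a perfect pairing, and hence $\dim F_w(J)=\dim\C[D]/I_w$.
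\end{proof}

\section{From polynomials to last passage percolation}
\label{sec:limit}

\subsection{The continuous-time limit}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let each visit to a descent be a miss with probability $z\in(0,1)$, independently. A trajectory $\gamma$ then has probability $(1-z)^\ell z^{|\gamma|}$. By Theorem~\ref{thm:basis},
\begin{equation}
\label{eq:discrete}
\P(u_\gamma\le J)=(1-z)^\ell\,\Hilb(F_w(J);z).
\end{equation}

Take $z=\e^{-\eps}$, and couple the two processes as follows: a descent at bond $p$ is swapped in sweep $j$ if and only if clock $p$ rings during $((j-1)\eps,j\eps]$. Almost surely, for all small $\eps$, none of the intervals that meet $[0,U_w^{\max}]$ contains two rings. In that case $u_\gamma(k)=\lceil U_w(k)/\eps\rceil$ for all $k$. The variables $U_w(k)$ have no atoms in $(0,\infty)$. Therefore
\begin{equation}
\label{eq:limitF}
\eps^\ell\,\Hilb(F_w(J);\e^{-\eps})\longrightarrow\P(\bm U_w\le t)\qquad\text{as }\eps\downarrow0\text{ and }\eps J\to t .
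\end{equation}
The formula follows from the inclusions
\[
F_w(\lfloor m\rfloor)\subseteq P_w(m)\subseteq F_w(\lfloor m\rfloor+n\one).
\]
The invariance statements hold because the definition of $P_w(m)$ refers only to the rectangles in the sets $D_k$, and because every rectangle in $D$ lies in some $D_k$.
\end{proof}

\subsection{Convex bodies}
\label{subsec:bodies}

Fix a drawing, and use the monomial order of Subsection~\ref{subsec:EG}. Let $\Lambda(m)\subseteq\Z_{\ge0}^D$ be the set of exponents of the leading monomials of the non-zero elements of $P_w(m)$. Write $|\alpha|=\sum_e\alpha_e$. Since $P_w(m)$ is graded,
\begin{equation}
\label{eq:HilbLambda}
\Hilb(P_w(m);z)=\sum_{\alpha\in\Lambda(m)}z^{|\alpha|}.
\end{equation}

\begin{lem}
\label{lem:Lambda}
The sets $\Lambda(m)$ increase with $m$ and have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda(m)+\Lambda(m')\subseteq\Lambda(m+m')$.
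\item $\Lambda(m)$ is closed downwards in $\Z^D_{\ge0}$, and contains every $\alpha$ with $|\alpha|\le\min_km_k$.
\item Every $\alpha\in\Lambda(m)$ satisfies $\bm V_\alpha\le m$.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(i) follows from Lemma~\ref{lem:deg}(i). If $f$ has leading monomial $x^\alpha$ and $\alpha_e>0$, then $\partial f/\partial x_e$ has leading monomial $x^\alpha/x_e$. So $\Lambda(m)$ is closed downwards, by Lemma~\ref{lem:deg}(iii). Also $\deg_Rx^\alpha\le|\alpha|$, which completes~(ii).

For~(iii), let $f\in P_w(m)$ have leading monomial $x^\alpha$. Let $\beta$ be the restriction of $\alpha$ to a chain inside a rectangle $R\subseteq D_k$, and suppose that $|\beta|>m_k$. Then, identically in $\xi$ and $\eta$,
\[
\Big(\sum_{(a,b)\in R}\xi_a\eta_b\,\frac{\partial}{\partial x_{ab}}\Big)^{|\beta|}f=0 .
\]
Extracting the coefficient of a monomial in $\xi$ and $\eta$ gives
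\begin{equation}
\label{eq:perm}
\sum_{\beta'}\frac{\partial^{\beta'}f}{\beta'!}=0,
\end{equation}
where $\beta'$ ranges over the arrays in $\Z_{\ge0}^R$ with the same row and column sums as $\beta$.

Only one such array is supported on a chain. By~\eqref{eq:rearrange}, any other can be made strictly lighter without changing its row and column sums. Thus $\beta$ is strictly the lightest. For $\beta'\ne\beta$, the monomial $x^{\alpha-\beta+\beta'}$ is then heavier than $x^\alpha$, and does not occur in $f$. So only the term $\beta'=\beta$ contributes to the coefficient of $x^{\alpha-\beta}$ in~\eqref{eq:perm}. Its contribution is non-zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lpp}]
Let $K(t)$ be the closure of $\bigcup_{r>0}r^{-1}\Lambda(rt)$. Clearly $K(ct)=cK(t)$. If $\alpha\in\Lambda(rt)$ and $\alpha'\in\Lambda(r't')$, then
\[
\lfloor q/r\rfloor\alpha+\lfloor q/r'\rfloor\alpha'\in\Lambda(q(t+t'))\qquad\text{for all }q>0 .
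\]
Dividing by $q$ and letting $q\to\infty$ gives $K(t)+K(t')\subseteq K(t+t')$. With homogeneity, this shows that the set $\{(t,\zeta)\colon\zeta\in K(t)\}$ is convex. By Lemma~\ref{lem:Lambda}, each $K(t)$ has non-empty interior, and
\begin{equation}
\label{eq:inclusion}
K(t)\subseteq\{\zeta\in\R^D_{\ge0}\colon\bm V_\zeta\le t\}.
\end{equation}
In particular $K(t)$ is compact.

Let $\zeta$ be an interior point of $K(t)$. There are $r>0$ and $\alpha\in\Lambda(rt)$ such that $\alpha/r$ exceeds $\zeta$ strictly in every coordinate. For small $\eps$, the element $\lfloor1/(\eps r)\rfloor\alpha$ of $\Lambda(t/\eps)$ dominates $\zeta/\eps$. Hence
\begin{equation}
\label{eq:interior}
\lfloor\zeta'/\eps\rfloor\in\Lambda(t/\eps)\qquad\text{for all }0\le\zeta'\le\zeta\text{ and all small }\eps .
\end{equation}
On the other hand, if $\zeta\notin K(t)$, then $\lfloor\zeta/\eps\rfloor\notin\Lambda(t/\eps)$ for small $\eps$. The boundary of a convex set has measure zero, so dominated convergence gives
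\[
\eps^\ell\sum_{\alpha\in\Lambda(t/\eps)}\e^{-\eps|\alpha|}\longrightarrow\int_{K(t)}\e^{-|\zeta|}\,\mathrm d\zeta=\P(X\in K(t)).
\]
By~\eqref{eq:HilbLambda} and Theorem~\ref{thm:law}, this proves~\eqref{eq:body}.

Part~(i) now follows from Pr\'ekopa's theorem~\cite{Pre} that marginals of log-concave functions are log-concave. Part~(iii) follows from~\eqref{eq:inclusion}.

For~(ii), put $K:=K(\one)$. By~\eqref{eq:body}, $U_w^{\max}$ has the law of $\inf\{\tau>0\colon X\in\tau K\}$. By~\eqref{eq:interior}, $K$ is closed downwards in $\R_{\ge0}^D$. A point of the orthant outside $K$ is therefore separated from $K$ by a functional with non-negative coefficients. So the infimum equals $\max_{y\in Y}\langle y,X\rangle$, where
\[
Y:=\{y\in\R_{\ge0}^D\colon\langle y,\zeta\rangle\le1\text{ for all }\zeta\in K\}.
\]
The unit vectors lie in $K$, so $Y\subseteq[0,1]^D$. By~\eqref{eq:inclusion}, $Y$ contains the indicators of chains inside rectangles.

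For~(iv), first let the drawing be a skew Young diagram. Every chain then lies inside a rectangle of $D$, so $L(\alpha)=\max_kV_\alpha(k)$. By Lemmas~\ref{lem:minors} and~\ref{lem:deg}, every integer array with $L(\alpha)\le r$ belongs to $\Lambda(r\one)$. Hence~\eqref{eq:inclusion} is an equality when $t$ is a multiple of $\one$. For the standard drawing of $D(\rev)$, the second part of Lemma~\ref{lem:minors} shows that $\bm V_\alpha\le m$ implies $\alpha\in\Lambda(m)$. Hence~\eqref{eq:inclusion} is an equality for all $t$.
\end{proof}

\begin{rem}
\label{rem:strict}
The inequality in Theorem~\ref{thm:lpp}(iii) can be strict. Let $w=43512$, drawn with rows in the order $5,3,4$ and columns in the order $3,1,2$. Let $t=(1,1,s,1)$ with $0<s<1$.

As $c\downarrow0$, the quantity $c^{-\ell}\,\P(\bm U_w\le ct)$ tends to the volume of the admissible swap times, summed over the possible sequences of swaps. This limit is a polynomial in $s$. The corresponding limit for $\bm V_X$ is the volume of $\{\zeta\colon\bm V_\zeta\le t\}$. Integrating out $\zeta_{31}$ and $\zeta_{32}$ leaves the integral of
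\[
\tfrac12\big[(1-\zeta_{51}-\zeta_{42})^2-\zeta_{41}^2-\zeta_{52}^2\big]+\tfrac12(\zeta_{51}+\zeta_{52}+\zeta_{41}+\zeta_{42}-1)_+^2
\]
over $\{V_\zeta(3)\le s\}$. The first term gives a polynomial in $s$. The second gives zero for $s\le1/2$ and a positive number for $s>1/2$. So the two limits differ.
\end{rem}

\subsection{The matrix integral}

We use the algebraic form of the Duistermaat--Heckman theorem.

\begin{thm}[{\cite{DH,BP}; see~\cite[\S5]{Don} for singular varieties}]
\label{thm:DH}
Let $\mathcal Y$ be an irreducible subvariety of dimension $\ell$ of a complex projective space with coordinates $Z_i$. Suppose that $\mathcal Y$ is invariant under $Z_i\mapsto\lambda^{c_i}Z_i$ for $\lambda\in\C^*$, where $c_i\in\Z$. Give $Z_i$ the weight $c_i$, and let $\C[\mathcal Y]_{r,d}$ be the part of the homogeneous coordinate ring of degree $r$ and weight $d$. Then, for every continuous function $\varphi$,
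\[
\lim_{r\to\infty}r^{-\ell}\sum_d\varphi(d/r)\dim\C[\mathcal Y]_{r,d}
=\int_{\mathcal Y}\varphi\Big(\frac{\sum_ic_i|Z_i|^2}{\sum_i|Z_i|^2}\Big)\frac{\omega^\ell}{\ell!},
\]
where $\omega=\frac{\mathrm i}{2\pi}\partial\bar\partial\log\sum_i|Z_i|^2$ and the integral is over the smooth locus.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Let $G_r\subseteq\C[D]$ be the span of the products of $r$ minors of $x$, where the empty minor $1$ is allowed. By Lemma~\ref{lem:deg}, $G_r\subseteq F_w((r+n)\one)$.

For an inclusion in the other direction, return to Subsection~\ref{subsec:general}. The polynomials $g_\gamma$ with $u_\gamma\le r\one$ form a basis of $F_w(r\one)$, by~\eqref{eq:onto} and Lemma~\ref{lem:triangular}. In the prefix, every miss is at a pair in $D(w)$ and every swap is at a pair outside $D(w)$. Let $\mu$ be the product of the variables of the misses in the prefix. Then $\mu g_\gamma$ is obtained from $\hat f$ by setting the variables outside $D(w)$ to zero. By Proposition~\ref{prop:staircase}, $\hat f$ is a linear combination of products of at most $r+M$ minors. Hence $\mu F_w(r\one)\subseteq G_{r+M}$.

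Neither $\mu$ nor $M$ depends on $r$. So the two inclusions and~\eqref{eq:limitF} give
\begin{equation}
\label{eq:limitG}
\P(U_w^{\max}\le\tau)=\lim_{r\to\infty}(\tau/r)^\ell\,\Hilb(G_r;\e^{-\tau/r}).
\end{equation}

Embed $\C^D$ in projective space by all the minors of $x$, and let $\mathcal Y$ be the closure of the image. It is irreducible of dimension $\ell$, and its homogeneous coordinate ring is $\bigoplus_rG_r$. Take $c_i$ to be the size of the minor $Z_i$, so that the weight is the degree in $x$. By the Cauchy--Binet formula,
\[
\sum_i\lambda^{c_i}|Z_i(x)|^2=\det(I+\lambda xx^*).
\]
Taking the logarithm and its derivative at $\lambda=1$, we find $\log\sum_i|Z_i|^2=\Phi$ and $\sum_ic_i|Z_i|^2/\sum_i|Z_i|^2=h$. The open set $\C^D$ has full measure in $\mathcal Y$, and on it
\[
\frac{\omega^\ell}{\ell!}=\pi^{-\ell}\det\Big(\frac{\partial^2\Phi}{\partial x_e\,\partial\bar x_{e'}}\Big)\,\mathrm dx .
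\]
The result follows from~\eqref{eq:limitG} and Theorem~\ref{thm:DH} with $\varphi(s)=\e^{-\tau s}$.
\end{proof}

\begin{thebibliography}{BCGR22}

\bibitem[AHR09]{AHR} O.~Angel, A.~Holroyd and D.~Romik. The oriented swap process. \emph{Ann. Probab.} 37 (2009), 1970--1998.

\bibitem[AP10]{AP} F.~Ardila and A.~Postnikov. Combinatorics and geometry of power ideals. \emph{Trans. Amer. Math. Soc.} 362 (2010), 4357--4384.

\bibitem[BB93]{BB} N.~Bergeron and S.~Billey. RC-graphs and Schubert polynomials. \emph{Experiment. Math.} 2 (1993), 257--269.

\bibitem[BJS93]{BJS} S.~Billey, W.~Jockusch and R.~P.~Stanley. Some combinatorial properties of Schubert polynomials. \emph{J. Algebraic Combin.} 2 (1993), 345--374.

\bibitem[BCGR22]{BCGR} E.~Bisi, F.~D.~Cunden, S.~Gibbons and D.~Romik. The oriented swap process and last passage percolation. \emph{Random Structures Algorithms} 60 (2022), 690--715. arXiv:2005.02043.

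\bibitem[BGW22]{BGW} A.~Borodin, V.~Gorin and M.~Wheeler. Shift-invariance for vertex models and polymers. \emph{Proc. Lond. Math. Soc.} 124 (2022), 182--299.

\bibitem[BP90]{BP} M.~Brion and C.~Procesi. Action d'un tore dans une vari\'et\'e projective. \emph{Operator Algebras, Unitary Representations, Enveloping Algebras, and Invariant Theory}, Progr. Math. 92, Birkh\"auser, 1990, 509--539.

\bibitem[BC03]{BC} W.~Bruns and A.~Conca. Gr\"obner bases and determinantal ideals. 2003. arXiv:math/0302058.

\bibitem[BGR22]{BGR} A.~Bufetov, V.~Gorin and D.~Romik. Absorbing time asymptotics in the oriented swap process. \emph{Ann. Appl. Probab.} 32 (2022), 753--763.

\bibitem[Dau22]{Dau} D.~Dauvergne. Hidden invariance of last passage percolation and directed polymers. \emph{Ann. Probab.} 50 (2022), 18--60.

\bibitem[Don05]{Don} S.~K.~Donaldson. Lower bounds on the Calabi functional. \emph{J. Differential Geom.} 70 (2005), 453--472.

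\bibitem[DH82]{DH} J.~J.~Duistermaat and G.~J.~Heckman. On the variation in the cohomology of the symplectic form of the reduced phase space. \emph{Invent. Math.} 69 (1982), 259--268.

\bibitem[EG87]{EG} P.~Edelman and C.~Greene. Balanced tableaux. \emph{Adv. Math.} 63 (1987), 42--99.

\bibitem[FK97]{FK} S.~Fomin and A.~N.~Kirillov. Reduced words and plane partitions. \emph{J. Algebraic Combin.} 6 (1997), 311--319.

\bibitem[Gal21]{Gal} P.~Galashin. Symmetries of stochastic colored vertex models. \emph{Ann. Probab.} 49 (2021), 2175--2219.

\bibitem[KK12]{KK} K.~Kaveh and A.~G.~Khovanskii. Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory. \emph{Ann. of Math.} 176 (2012), 925--978.

\bibitem[KM04]{KM} A.~Knutson and E.~Miller. Subword complexes in Coxeter groups. \emph{Adv. Math.} 184 (2004), 161--176.

\bibitem[Liu10]{Liu} R.~I.~Liu. \emph{Specht modules and Schubert varieties for general diagrams}. PhD thesis, MIT, 2010.

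\bibitem[Oko96]{Oko} A.~Okounkov. Brunn--Minkowski inequality for multiplicities. \emph{Invent. Math.} 125 (1996), 405--411.

\bibitem[Paw18]{Paw} B.~Pawlowski. Cohomology classes of interval positroid varieties and a conjecture of Liu. \emph{Algebr. Comb.} 1 (2018). arXiv:1410.7419.

\bibitem[Pr\'e73]{Pre} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem[Stu90]{Stu} B.~Sturmfels. Gr\"obner bases and Stanley decompositions of determinantal rings. \emph{Math. Z.} 205 (1990), 137--144.

\bibitem[Sul08]{Sul} S.~Sullivant. Combinatorial symbolic powers. \emph{J. Algebra} 319 (2008), 115--142.

\bibitem[Zha23]{Zha} L.~Zhang. Shift-invariance of the colored TASEP and finishing times of the oriented swap process. \emph{Adv. Math.} 415 (2023), 108884. arXiv:2107.06350.

\end{thebibliography}

\end{document}
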